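# When are all iterated Freyd categories computable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Freyd–Posur theorem, the Freyd category $\mathcal A(P)$ of an additive category $P$ is computable abelian if and only if $P$ has weak kernels and decidable lifts. For $\mathbb Q$-linear $P$ we extend this to a necessary and sufficient criterion for the whole tower $\mathcal A(P),\mathcal A^2(P),\dots$. The additional condition is that linear systems be decidable in the stable categories of filtered finitely presented modules. It is sufficient in every characteristic and strictly weaker than the previously known sufficient condition. No finite part of the tower suffices: for every $d\ge1$ there is a computable Artinian ring for which exactly the first $d$ Freyd categories are computable.

## 1. Introduction

The Freyd category $\mathcal A(P)$ adjoins formal cokernels to an additive category $P$. It is equivalent to the category of finitely presented contravariant functors on $P$. The *iterated Freyd categories* of $P$ are obtained by repeatedly applying $\mathcal A$ and passing to opposite categories. A category is *computable* if equality of morphisms is decidable.

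### Previous results

1. $\mathcal A(P)$ is abelian if and only if $P$ has weak kernels (Freyd [Fr]). Posur made this constructive and showed that $\mathcal A(P)$ is computable if and only if $P$ has decidable lifts [P1, Theorem 3.5, Remark 3.15, Corollary 3.16].
2. The free abelian category on $P$, which takes two Freyd constructions, is computable if equations $c=ay+zb$ are decidable in $P$ [P2].
3. All iterated Freyd categories are computable if $P$ has *decidable linear systems*, meaning finite systems of equations $\sum_\nu b_\nu y_{k(\nu)}a_\nu=c$ in unknown morphisms $y_k$. This holds if $P$ has a homomorphism structure with values in a category with decidable lifts [P1, Theorem 6.3, Corollary 6.10].
4. There is a ring for which the first Freyd category is computable but a twice iterated one is not [P1, Theorem 5.9, Remark 5.11].

We know of no earlier exact criterion for the whole tower, and of no earlier example in which computability first fails beyond the second step.

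### New results

An *$r$-flag* is a finitely presented functor $M$ on $P$ with finitely generated subfunctors $0=M_0\subseteq M_1\subseteq\dots\subseteq M_r=M$. A filtration-preserving morphism is *projective* if it is a sum of composites
$$M\to M/M_{j-1}\to Q\to M'_j\subseteq M'\qquad(Q\text{ representable},\ 1\le j\le r).$$
Let $\mathcal S_r(P)$ be the category of $r$-flags modulo projective morphisms. Thus $\mathcal S_1(P)$ is the usual stable module category. Section 2 describes $\mathcal S_r(P)$ directly by equations in $P$.

**Theorem A.** *For an effective additive category $P$, consider the conditions:*

1. *$\mathcal A^n(P)$ is computable for every $n\ge1$.*
2. *$P$ has decidable lifts, and $\mathcal S_r(P)$ has decidable linear systems for every $r\ge1$.*

*Then (2) implies (1). If $P$ is $\mathbb Q$-linear, the two are equivalent. Hence, for $\mathbb Q$-linear $P$, all $\mathcal A^n(P)$ are computable abelian if and only if $P$ has weak kernels and satisfies (2).*

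*If $P$ has weak kernels, (1) is also equivalent to computability of all iterated Freyd categories of $P$.*

For a ring $R$, let $P_R$ be the category of finitely generated free right modules. By a *valuation ring* we mean a possibly noncommutative domain $V$ with a central nonunit $x\ne0$ such that every nonzero element is a unit times a power of $x$. We require computable arithmetic and decidable equality.

**Theorem B.** *Let $R=V/x^a$ with $a\ge1$. Then $\mathcal S_r(P_R)$ has decidable linear systems if and only if the ring $V/x^{\lfloor ar/(r+1)\rfloor}$ does. In particular, if $\mathbb Q\subseteq V$, all $\mathcal A^n(P_R)$ are computable abelian if and only if $V/x^{a-1}$ has decidable linear systems.*

A ring is *computable* in the sense of [BL] if syzygies can be computed and one-sided linear systems decided, on both sides.

**Theorem C.**

1. *There is a computable local Artinian ring $R$ with undecidable linear systems such that all iterated Freyd categories of $P_R$ are computable.*
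2. *For every $d\ge1$ there is a computable Artinian $\mathbb Q$-algebra $R$ such that the abelian category $\mathcal A^n(P_R)$ is computable exactly for $n\le d$.*

Thus Theorem A extends result 1 to the whole tower and strictly weakens the hypothesis of result 3. Theorem C extends result 4 to every level. We leave open whether (1) implies (2) in Theorem A without $\mathbb Q$-linearity.

Stable categories of flags are well known in representation theory [C, FS], as is the connection between submodule categories and Auslander algebras [Ei]. The trace argument in Section 4 is related to Ferrand's example of non-additive traces [Fe]. Section 5 was suggested by the description of invariant subspaces in [KLM] and by the Wang–Esentepe theorem identifying the stable annihilator of a Gorenstein curve singularity with its conductor [Es]. None of these results is used in the proofs.

### Conventions

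Algorithms are Turing machines. In Theorem A they may depend on $n$ or $r$.

All categories are *effective*: objects and morphisms are named by integers, the sets of names and equality of morphisms are computably enumerable, and composition and the additive structure are computable. A solution of a solvable linear system can therefore be found by search. As in [P1], having weak kernels or being abelian includes algorithms for the relevant constructions.

Functors between effective categories are additive and computable. An *embedding* is a fully faithful functor. Decidability of equality, lifts or linear systems passes from the target of an embedding to its source.

We compose from right to left and write $f\preceq g$ if $f=gu$ for some $u$. Having decidable lifts means that $\preceq$ is decidable. An object of $\mathcal A(P)$ is written $[\alpha]$, where $\alpha:A\to B$. A morphism $[\alpha]\to[\alpha']$ is a map $f:B\to B'$ with $f\alpha\preceq\alpha'$, and it is zero if $f\preceq\alpha'$. The category $P$ embeds in $\mathcal A(P)$, and $\mathcal A$ preserves embeddings.

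## 2. Flags and iterated cokernels

Define an additive category $\mathcal F_n(P)$ as follows. Its objects are
$$X=(B;\alpha_1,\dots,\alpha_n),\qquad \alpha_j:A_j\to B,\qquad \alpha_1\preceq\dots\preceq\alpha_n.$$
Put $\alpha_0=0$. Call $f:B\to B'$ *admissible* if $f\alpha_j\preceq\alpha'_j$ for all $j$. Call it *null* if
$$f=\sum_{j=1}^n\alpha'_jk_j\qquad\text{for some }k_j:B\to A'_j\text{ with }k_j\alpha_{j-1}=0. \tag{2.1}$$
Null maps are admissible, since $k_j\alpha_i=0$ for $i<j$, and they form an ideal. Morphisms in $\mathcal F_n(P)$ are admissible maps modulo null maps. In particular, $\mathcal F_1=\mathcal A$.

**Lemma 2.1.** *$\mathcal F_n(P)$ embeds in $\mathcal A^n(P)$.*

*Proof.* It suffices to embed $\mathcal F_n(P)$ in $\mathcal A(\mathcal F_{n-1}(P))$ for $n\ge2$. Put $X^-=(B;\alpha_1,\dots,\alpha_{n-1})$ and $A^0=(A;0,\dots,0)$. Morphisms $A^0\to X^-$ are maps $A\to B$ modulo those factoring through $\alpha_{n-1}$. Morphisms $X^-\to A^0$ are maps $k$ with $k\alpha_{n-1}=0$.

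Send $X$ to $[\alpha_n:A_n^0\to X^-]$. Since $\alpha'_{n-1}\preceq\alpha'_n$, an admissible map $f:X^-\to X'^-$ defines a morphism between these objects exactly when $f\alpha_n\preceq\alpha'_n$. That morphism is zero exactly when $f-\alpha'_nk$ is null in $\mathcal F_{n-1}(P)$ for some $k$ with $k\alpha_{n-1}=0$. This is (2.1). ∎

**Lemma 2.2.** *$\mathcal S_r(P)$ is equivalent to the full subcategory of $\mathcal F_{r+1}(P)$ given by $\alpha_{r+1}=\mathrm{id}_B$.*

*Proof.* Let $M=\operatorname{coker}\alpha_1$, and let $M_j$ be the image of $\alpha_{j+1}$ in $M$. Every flag arises in this way. Because representable functors are projective, every flag morphism comes from an admissible map.

The maps $\alpha'_1k_1$ are exactly those inducing zero. For $j\ge1$ we have $\operatorname{coker}\alpha_j=M/M_{j-1}$, so a term $\alpha'_{j+1}k_{j+1}$ in (2.1) induces a composite $M/M_{j-1}\to A'_{j+1}\to M'_j$. Conversely, every map from a representable functor to $M'_j$ lifts to $A'_{j+1}$. Hence null maps correspond exactly to projective morphisms. ∎

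We use this description as the data structure for $\mathcal S_r(P)$ and usually omit the final identity. Admissibility and nullity are linear conditions, so a linear system in $\mathcal S_r(P)$ is a special kind of linear system in $P$. Repeating the final identity embeds $\mathcal S_r(P)$ in $\mathcal S_{r+1}(P)$.

## 3. Sufficiency

The next proposition trades one Freyd construction for one step of a flag.

**Proposition 3.1.** *Let $C=\mathcal A(P)$.*

1. *If $\mathcal S_{r+1}(P)$ has decidable linear systems, so does $\mathcal S_r(C)$.*
2. *If $C$ is computable and $\mathcal S_2(P)$ has decidable linear systems, then $C$ has decidable lifts.*

*Proof.* Regard objects of $C$ as functors on $P$. For
$$X=(B;\alpha_1,\dots,\alpha_r,\alpha_{r+1}=\mathrm{id})\in\mathcal S_r(C),$$
let $\widehat X$ be the $(r+1)$-flag $B_j=\operatorname{im}\alpha_j$ on $B$. For $Z\in C$, let $Z[j]$ be the flag that is $0$ below index $j$ and $Z$ from index $j$ on.

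Admissible maps $X\to X'$ are flag morphisms $\widehat X\to\widehat X'$, and $\alpha_j$ is a flag morphism $A_j[j]\to\widehat X$. Flag morphisms $\widehat X\to Z[j]$ are exactly the maps $k:B\to Z$ with $k\alpha_{j-1}=0$.

Every map from a representable functor to $B'_i$ lifts to $A'_i$. This has two consequences.

- (a) Every projective morphism $\widehat X\to\widehat X'$ has the form (2.1).
- (b) Every projective morphism $Z[j]\to\widehat X'$ factors through $\alpha'_j$. Indeed, its terms of index $i>j$ vanish, and those of index $i\le j$ factor through $\alpha'_i\preceq\alpha'_j$.

Let $f:\widehat X\to\widehat X'$ be a flag morphism. By (b), $f$ is admissible if and only if the equations
$$f\alpha_j=\alpha'_jg_j,\qquad g_j:A_j[j]\to A'_j[j], \tag{3.1}$$
are solvable in $\mathcal S_{r+1}(P)$. By (a), it is null if and only if
$$f=\sum_j\alpha'_jk_j,\qquad k_j:\widehat X\to A'_j[j], \tag{3.2}$$
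is solvable there.

Given a linear system in $\mathcal S_r(C)$, replace every object $X$ by $\widehat X$. Impose (3.1) on each unknown, and replace each equation by (3.2) for the difference of its two sides. The resulting system in $\mathcal S_{r+1}(P)$ is solvable exactly when the original is. This proves (1).

For (2), let $f:Z\to B$ and $\alpha:A\to B$ be morphisms in $C$. First test whether $Z\to B\to\operatorname{coker}\alpha$ is zero. If it is not, there is no lift. Otherwise $f$ and $\alpha$ are morphisms from $Z[1]$ and $A[1]$ to the flag $\operatorname{im}\alpha\subseteq B$. By (b), $f\preceq\alpha$ holds in $C$ exactly when it holds in $\mathcal S_2(P)$. ∎

**Corollary 3.2.** *If $P$ has decidable lifts and $\mathcal S_r(P)$ has decidable linear systems, then $\mathcal A^n(P)$ is computable for $1\le n\le r$.*

*Proof.* The case $n=1$ is Posur's theorem. Suppose $\mathcal A^n(P)$ is computable and $n<r$. Starting from $\mathcal S_{n+1}(P)$, repeated use of Proposition 3.1(1) decides linear systems in $\mathcal S_2(\mathcal A^{n-1}(P))$. By part (2), $\mathcal A^n(P)$ has decidable lifts. Hence $\mathcal A^{n+1}(P)$ is computable. ∎

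This proves (2)⇒(1) in Theorem A. The next proposition proves its last assertion.

**Proposition 3.3.** *If $P$ has weak kernels and all $\mathcal A^n(P)$ are computable, then all iterated Freyd categories of $P$ are computable.*

*Proof.* Put $\mathcal K(E)=\mathcal A(E^{op})^{op}$. Every iterated Freyd category of $P$, or its opposite, embeds in a word in $\mathcal A,\mathcal K$ applied to the abelian category $C=\mathcal A(P)$. All these words give abelian categories.

Both $\mathcal A\mathcal K(E)$ and $\mathcal K\mathcal A(E)$ are the free abelian category on $E$ [B]. The equivalence is computable, since it evaluates formal kernels and cokernels in the other category. So the letters of a word may be permuted.

In an abelian category, lifts are decidable if and only if colifts are. Indeed, either property decides equality, and $f\preceq\alpha$ holds exactly when the pullback of $\alpha$ along $f$ is an epimorphism whose kernel inclusion has a retraction. The dual argument gives the other direction. Thus, for abelian $E$, the category $\mathcal A(E)$ is computable exactly when $\mathcal K(E)$ is.

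We may therefore move each $\mathcal K$ to the front and replace it by $\mathcal A$ without affecting computability. ∎

For arbitrary $P$, the category $\mathcal K(P)$ has kernels and contains $P$. Applying Theorem A to $\mathcal K(P)$ therefore characterizes computability of all iterated Freyd categories of any $\mathbb Q$-linear $P$.

## 4. Necessity

All categories in this section are $\mathbb Q$-linear. We first treat $r=1$ and then reduce the general case to it.

### 4.1. The stable module category

**Proposition 4.1.** *Linear systems in $D=\mathcal S_1(E)$ reduce effectively to lifting problems in $\mathcal A^{13}(E)$.*

*Proof.* We realize the classical five-subspace problem over $D$ inside $\mathcal A^{13}(E)$.

For $X=(B;\alpha)$ and $1\le i\le10$, let $F_iX\in\mathcal F_{11}(E)$ be $B$ with $11-i$ copies of $\alpha$ followed by $i$ identities. The identity of $B$ gives natural maps $F_1\to\dots\to F_{10}$. We have
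$$\operatorname{Hom}(F_iX,F_jY)=\begin{cases}D(X,Y)&i\le j,\\0&i>j.\end{cases}$$
For $i\le j$, admissibility and nullity are the same conditions as in $D$. For $i>j$, an admissible map factors through $\alpha'$ and is therefore null.

For $i<j$ put $G_{ij}X=[F_iX\to F_jX]$. By the definition of $\mathcal A$, the group $\operatorname{Hom}(G_{ij}X,G_{kl}Y)$ is $D(X,Y)$ if $i\le k<j\le l$, and is zero otherwise. Set
$$H_0=G_{5,10},\qquad H_i=G_{i,11-i}\quad(1\le i\le5).$$
Then $\operatorname{Hom}(H_iX,H_jY)$ is $D(X,Y)$ if $i=j$ or $j=0$, and is zero otherwise.

Let $D_5$ have objects $(Z;\gamma_1,\dots,\gamma_5)$ with $\gamma_i:Z_i\to Z$ in $D$. Its morphisms are the maps $f$ with $f\gamma_i\preceq\gamma'_i$ for every $i$. The preceding calculation shows that
$$(Z;\gamma_i)\longmapsto\Bigl[\bigoplus_{i=1}^5H_iZ_i\to H_0Z\Bigr] \tag{4.1}$$
embeds $D_5$ in $\mathcal A^2(\mathcal F_{11}(E))$, and hence in $\mathcal A^{13}(E)$.

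The category of objects of $D$ with two endomorphisms embeds in $D_5$. Send $(Z;u,v)$ to $Z\oplus Z$ with its two coordinate inclusions and the graphs of $1,u,v$.

It remains to encode a linear system. Replace each equation $\sum_{\nu=1}^pb_\nu y_{k(\nu)}a_\nu=c$, where $c:X\to Y$, by
$$y_{k(\nu)}a_\nu-z_\nu=0,\qquad z\iota_\nu-b_\nu z_\nu=0,\qquad z\sum_\nu\iota_\nu-0w=c.$$
Here $z_\nu$, $z:X^p\to Y$ and $w:X\to0$ are new unknowns, and the $\iota_\nu$ are the coordinate inclusions. After renumbering, all equations have the form
$$y_la_{lk}-b_{lk}y_k=c_{lk},\qquad y_k:Z_k\to Z'_k,$$
with at most one equation for each pair $(k,l)$.

Put $Z=\bigoplus Z_k$ and $Z'=\bigoplus Z'_k$. Assemble the coefficients into matrices $a,b,c$, and let $\delta$ act as multiplication by $k$ on the $k$th summands. A map $y:Z\to Z'$ commutes with $\delta$ exactly when it is diagonal. So the system is equivalent to $y\delta=\delta y$ and $ya-by=c$. This is solvable exactly when the projection
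$$\left(Z'\oplus Z;\ \delta\oplus\delta,\begin{pmatrix}b&c\\0&a\end{pmatrix}\right)\longrightarrow(Z;\delta,a)$$
has a section, which is a lifting problem. ∎

### 4.2. Lowering the order of a nilpotent endomorphism

Fix $r$ and put $D=\mathcal S_r(P)$. We shall construct a functor on $D$ with a square-zero natural endomorphism whose "trace" is the identity.

We use categories $E$ with a shift automorphism $Z\mapsto Z(1)$. A morphism of degree $e$ from $Z$ to $Z'$ means a morphism $Z\to Z'(e)$. Shifts are suppressed in composites.

For $n\ge2$, a *model of order $n$* consists of:

- such a category $E$ and a functor $T:D\to E$;
- commuting homogeneous natural endomorphisms $s,h$ of $T$, with $h^n=0$ and $s^N=0$ for some $N$;
- additive maps $\tau$ from morphisms $TX\to TY$ of degree $\deg(s^{n-2}h)$ to $D(X,Y)$.

We extend $\tau$ by zero to the other degrees and require
$$\tau(T(b)fT(a))=b\tau(f)a,\qquad \tau(uf)=\tau(fu)\ \ (u=s,h),\qquad \tau(s^{n-2}h)=\mathrm{id}. \tag{4.2}$$

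**Lemma 4.2.** *There is a model of order $2r$.*

*Proof.* Define $E_0$ like $\mathcal F_n(P)$, but with chains $(\beta_p)_{p\in\mathbb Z}$ that are zero for $p\ll0$ and the identity for $p\gg0$. The shift replaces $\beta_p$ by $\beta_{p+1}$.

Put $q=4r-2$. For $X=(B;\alpha_1,\dots,\alpha_r)$, set $\alpha_j=0$ for $j\le0$ and $\alpha_j=\mathrm{id}$ for $j>r$. Let $TX$ be the chain $\beta_p=\alpha_{\lfloor p/q\rfloor}$. We claim that
$$E_0(TX,TY(e))=D(X,Y)\qquad(0\le e<q). \tag{4.3}$$
Admissibility at $p=jq$ says $f\alpha_j\preceq\alpha'_j$, and these conditions imply all the others. A null term is $\beta'_{p+e}k$ with $k\beta_{p-1}=0$. The indices $\lfloor(p+e)/q\rfloor$ and $\lfloor(p-1)/q\rfloor$ differ by at most one, and at $p=jq$ they are $j$ and $j-1$. So the null maps also agree, proving (4.3).

The identity of $B$ defines a natural endomorphism $s$ of degree one. Since $\beta_{q-1}=0$ and $\beta_{q+rq}=\mathrm{id}$, we have $s^{rq}=0$. Put $h=s^{2r-1}$. Then $h^{2r}=0$ and $s^{2r-2}h=s^{q-1}$.

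Let $\tau$ be the identification (4.3) in degree $q-1$. Conditions (4.2) hold because $s$ and $h$ are represented by identity maps. ∎

**Lemma 4.3.** *Let $n\ge2$. A model of order $n+1$ in $E$, with $s^N=0$, yields a model of order $n$ in $\mathcal F_N(E)$.*

*Proof.* The graded ring $\Lambda=\mathbb Q[s,h]/(s^N,h^{n+1})$ acts on $T$. For a graded free $\Lambda$-module $F$ with a finite basis, let $TX\otimes F$ be the corresponding direct sum of shifts of $TX$. Homogeneous $\Lambda$-linear maps act on these objects naturally in $X$.

For $f:TX\otimes F\to TY\otimes F$, let $\operatorname{Tr}f$ be the sum of $\tau$ over its diagonal entries. By (4.2),
$$\operatorname{Tr}(uf)=\operatorname{Tr}(fu) \tag{4.4}$$
for every homogeneous matrix $u$ over $\Lambda$ and every $f$ of the transposed shape. Here $u$ may be rectangular.

*The flag.* Put $G=\Lambda^n$, $d=h^n$, and
$$\Pi=\bigoplus_{j=1}^NGe_j,\qquad \Pi_j=\bigoplus_{i\le j}Ge_i,\qquad \iota(v)=\sum_{j=1}^Ns^{j-1}ve_j.$$
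Shift the summands of $G\oplus\Pi$ so that $(d,-\iota)$ has degree zero, and define
$$F=\operatorname{coker}\bigl((d,-\iota):G\to G\oplus\Pi\bigr).$$
The first component of $\iota$ is the identity, so $(d,-\iota)$ is split injective and $F$ is free.

For $0\le j\le N$, let $F_j$ be the image of
$$\alpha_j:G\oplus\Pi_j\to F,\qquad(v,\pi)\mapsto[(s^{N-j}v,\pi)],$$
again with shifts chosen to give degree zero. Then $0=F_0\subseteq\dots\subseteq F_N=F$. Put
$$T'X=(TX\otimes F;\alpha_1,\dots,\alpha_N).$$

*The endomorphisms.* Let $C$ be the cyclic permutation matrix on $G$. Then $C^n=1$ and $\operatorname{tr}C=0$. Define $\sigma(ve_j)=ve_{j-1}$, with $e_0=0$. Consider the commuting endomorphisms
$$s'=s\oplus s,\qquad h'=h\oplus hC,\qquad g=s\oplus\sigma$$
of $G\oplus\Pi$. Since $dh=0$ and $\sigma\iota=s\iota$, they preserve the image of $(d,-\iota)$, on which they act as $s$, $hC$ and $s$, respectively. They therefore descend to $F$.

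Both $s'$ and $h'$ preserve every $F_j$, so they are natural endomorphisms of $T'$. Moreover, $gF_j\subseteq F_{j-1}$. Taking traces on $G\oplus\Pi$ and on the submodule gives
$$\operatorname{tr}_F(h'g)=nsh+\operatorname{tr}_\Pi(hC\sigma)-sh\operatorname{tr}C=nsh. \tag{4.5}$$

*Nilpotence.* Clearly $s'^N=0$, and $h'^n$ is multiplication by $d$ on $F$. The map
$$p:F\to\Pi,\qquad[(v,\pi)]\mapsto\iota(v)+d\pi$$
is well defined, and its composite with $\Pi\to F$ is multiplication by $d$. Since $s^N=0$, we have $p(F_j)\subseteq\Pi_j$. Hence the $j$th component of $p$ vanishes on $F_{j-1}$. The map $Ge_j\to F$ factors through $\alpha_j$. This writes $h'^n$ in the form (2.1), so $h'^n=0$ on $T'$.

*The trace.* Define $\tau'(f)=\frac1n\operatorname{Tr}(fg)$. Since the source of $\alpha_j$ is free, $g\alpha_j$ factors through $\alpha_{j-1}$ over $\Lambda$. Thus a null term $\alpha_jk_j$ satisfies
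$$\operatorname{Tr}(\alpha_jk_jg)=\operatorname{Tr}(k_jg\alpha_j)=0,$$
and $\tau'$ is well defined.

The first condition in (4.2) is inherited from $\tau$. The second follows from (4.4), because $g$ commutes with $s'$ and $h'$. Finally, (4.5) gives
$$\tau'(s'^{\,n-2}h')=\tau(s^{n-1}h)=\mathrm{id}.\qquad∎$$

**Proof of (1)⇒(2) in Theorem A.** Computability of $\mathcal A(P)$ gives decidable lifts in $P$.

By Lemmas 4.2 and 4.3, $D=\mathcal S_r(P)$ has a model of order two. Thus $h^2=0$ and $\tau(h)=\mathrm{id}$. Define
$$\Phi:D\to\mathcal S_1(E),\qquad \Phi X=\bigl(TX;\ h:TX(-\deg h)\to TX\bigr).$$
For $f:\Phi X\to\Phi Y$, put $\rho(f)=\tau(fh)$. A null map has the form $hk+k'$ with $k'h=0$, and
$$\tau(hkh)=\tau(kh^2)=0.$$
So $\rho$ is well defined. By (4.2),
$$\rho(\Phi(b)f\Phi(a))=b\rho(f)a,\qquad\rho(\Phi(c))=c.$$
A linear system in $D$ is therefore solvable exactly when its image under $\Phi$ is: apply $\Phi$ to a solution in one direction, and $\rho$ in the other.

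The construction uses only finitely many shifts of the functor of Lemma 4.2, and these do not depend on $X$. We may thus replace $E_0$ by its full subcategory of chains that are zero below $-M$ and the identity from $M$ on, where $M$ depends only on $r$. This subcategory embeds in $\mathcal F_{2M+1}(P)$.

By Lemma 2.1, $\Phi$ then takes values in $\mathcal S_1(E')$ for a category $E'$ that embeds in some $\mathcal A^k(P)$, with $k$ depending only on $r$. By Proposition 4.1, computability of $\mathcal A^{k+14}(P)$ decides linear systems in $D$. ∎

## 5. Truncated valuation rings

We prove Theorem B. Modules are right modules. Valuations and inverses of units can be found by search, so matrices over $V$ can be diagonalized effectively. In particular, $P_R$ has weak kernels and decidable lifts. Put
$$b=r+1,\qquad m=\lfloor ar/b\rfloor=a-\lceil a/b\rceil.$$

**Flags as lattice chains.** A *chain* is an increasing family $(L_i)_{i\in\mathbb Z}$ of full $V$-lattices in a finite-dimensional space over the skew field $V[1/x]$, with $L_{i-b}=x^aL_i$. Its morphisms are the linear maps preserving every $L_i$.

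A chain gives the flag $M_j=L_j/L_0$ for $0\le j\le r$. Every flag of finitely generated $R$-modules arises in this way: take a free cover $L_r\to M$ over $V$ and pull back the filtration. Every flag morphism lifts to a chain morphism.

The chain morphisms that become zero in $\mathcal S_r(P_R)$ form the ideal
$$\mathcal N=\Bigl\{\sum_{i=0}^rf_i:\ f_i(L_{i-1})\subseteq x^aL'_i\Bigr\}.$$
Indeed, the maps $f_0$ are exactly those inducing the zero map of flags. For $i\ge1$, the maps $f_i$ induce exactly the composites
$$M/M_{i-1}\to L'_i/x^aL'_i\to M'_i,$$
and the last arrow is a surjection from a free $R$-module.

The rank-one chain $L_i=x^{-\lfloor ai/b\rfloor}V$ has endomorphism ring $V$. The largest difference between consecutive exponents is $\lceil a/b\rceil$, so here $\mathcal N=x^mV$. Thus $V/x^m$ is an endomorphism ring in $\mathcal S_r(P_R)$. This proves the "only if" direction.

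**A conductor estimate.** For $\lambda\in\frac1b\mathbb Z$, put
$$\bar L(\lambda)=\sum_i x^{\lceil ai/b-\lambda\rceil}L_i.$$
The summand depends only on $i$ modulo $b$. These lattices increase with $\lambda$, and $x\bar L(\lambda)=\bar L(\lambda-1)$. Lifting a basis of $\bar L(0)/\bar L(-1)$ adapted to the intermediate lattices gives, effectively, a basis $e_k$ and weights $w_k\in\frac1b\mathbb Z$ with
$$\bar L(\lambda)=\bigoplus_ke_kx^{\lceil w_k-\lambda\rceil}V. \tag{5.1}$$
We also have
$$x^m\bar L(aj/b)\subseteq L_j\subseteq\bar L(aj/b). \tag{5.2}$$
For the first inclusion, use the representatives $j-r\le i\le j$. For these, $L_i\subseteq L_j$ and $m+\lceil a(i-j)/b\rceil\ge0$.

Let $\mathcal O(L,L')$ consist of the linear maps sending $\bar L(\lambda)$ into $\bar L'(\lambda)$ for every $\lambda$. It contains all chain morphisms. We claim that
$$x^m\mathcal O\subseteq\mathcal N. \tag{5.3}$$
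For $g\in\mathcal O$, write
$$g(e_k)=\sum_{i=0}^ru_{ki}x^{\lceil ai/b-w_k\rceil},\qquad u_{ki}\in L'_i,$$
and let $g_i$ send $e_k$ to the $i$th term. Since
$$\lceil ai/b-w_k\rceil+\lceil w_k-a(i-1)/b\rceil\ge\lceil a/b\rceil,$$
(5.1) and (5.2) give $g_i(L_{i-1})\subseteq x^{\lceil a/b\rceil}L'_i$. Hence $x^mg_i(L_{i-1})\subseteq x^aL'_i$, proving (5.3).

**Translating a system.** Lift a linear system in $\mathcal S_r(P_R)$ to chains. Add to each equation new unknowns $f_0,\dots,f_r$ whose sum represents an element of $\mathcal N$. Each $f_i$ is simply a chain morphism into the chain whose terms of indices $i,\dots,i+r$ all equal $L'_i$. By (5.3), solvability is unchanged if the equations are required only modulo $x^m\mathcal O$.

In the bases (5.1), an element of $\mathcal O(L,L')$ has entries $x^{\lceil w'_l-w_k\rceil}y_{lk}$ with arbitrary $y_{lk}\in V$. It lies in $x^m\mathcal O$ exactly when all $y_{lk}$ lie in $x^mV$. Since $x$ is central and $\lceil u\rceil+\lceil v\rceil\ge\lceil u+v\rceil$, composition with fixed morphisms is given in these coordinates by two-sided linear expressions with coefficients in $V$.

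Finally, by (5.2), a map $g\in\mathcal O$ is a chain morphism exactly when the following holds for $0\le j\le r$ and each basis vector $v$ of $L_j$:
$$g(v)\equiv\sum_\ell v'_\ell z_\ell\pmod{x^m\bar L'(aj/b)}\quad\text{for some }z_\ell\in V.$$
Here $(v'_\ell)$ is a basis of $L'_j$. In the basis (5.1) of $\bar L'(aj/b)$, these are again linear congruences modulo $x^m$ with coefficients in $V$.

We have obtained an equivalent linear system over $V/x^m$, proving the first assertion of Theorem B.

The largest value of $\lfloor ar/(r+1)\rfloor$ is $a-1$. Decidability of linear systems passes from $V/x^{a-1}$ to each quotient $V/x^j$, by adding a term $x^jz$ with a new unknown $z$ to each equation. The second assertion now follows from Theorem A. ∎

## 6. Every depth occurs

**Lemma 6.1.** *For every $m\ge1$ there is a valuation ring $V\supseteq\mathbb Q$ such that $V/x^m$ is commutative and linear systems over $V/x^{m+1}$ are undecidable.*

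*Proof.* Let $e_1,e_2,\dots$ be a computable enumeration of an undecidable set $H\subseteq\mathbb N$. On the field $K=\mathbb Q(t,y_1,y_2,\dots)$, define a derivation by
$$\delta t=1,\qquad\delta y_k=\frac1{t-e_k}.$$
Let $W$ be the Ore extension of $K[x]$ by a variable $p$, with $x$ central and $pc-cp=x^m\delta(c)$ for $c\in K$. This is a Noetherian domain. Its skew field of fractions has computable arithmetic and decidable equality, since common denominators can be found by search.

As $W/xW=K[p]$ is a domain, the $x$-adic order is a valuation on $W$ and extends to the fractions. Its valuation ring is
$$V=\{uw^{-1}:u,w\in W,\ w\notin xW\},$$
with residue field $K(p)$. The ring $V/x^m$ is generated by the commutative image of $W$ and inverses of elements of that image, so it is commutative.

The derivation $x^{-m}[p,-]$ preserves $V$ and induces $\delta$ on $K(p)$, where $\delta p=0$. Consequently, for $e\in\mathbb N$, the equation
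$$pY-Yp=\frac{x^m}{t-e} \tag{6.1}$$
is solvable in $V/x^{m+1}$ exactly when $1/(t-e)\in\delta K(p)$. This holds if $e\in H$.

Suppose $e\notin H$. Map $K(p)$ to $\mathbb Q(p,z_1,z_2,\dots)((u))$ by
$$t\mapsto e+u,\qquad p\mapsto p,\qquad y_k\mapsto z_k+\log\Bigl(1+\frac{u}{e-e_k}\Bigr).$$
This defines a field embedding. Indeed, a nonzero polynomial, after division by the largest possible power of $t-e$, maps to a series with nonzero constant term. The embedding carries $\delta$ to $d/du$, and $u^{-1}$ is not the derivative of a Laurent series. So (6.1) is solvable exactly when $e\in H$. ∎

For $j\le m$, linear systems over the commutative ring $V/x^j$ are ordinary one-sided systems. They are decidable by diagonalization.

**Proof of Theorem C(1).** Take $R=V/x^{m+1}$. Its linear systems are undecidable by Lemma 6.1. All iterated Freyd categories of $P_R$ are computable by Theorem B and Proposition 3.3. ∎

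In particular, this $P_R$ has no homomorphism structure with values in a category with decidable lifts.

**Proof of Theorem C(2).** Write
$$\operatorname{depth}P=\sup\{n:\mathcal A^n(P)\text{ is computable}\}.$$
Since $\mathcal A^n(P)$ embeds in $\mathcal A^{n+1}(P)$, the computable levels form an initial segment.

Choose $m\ge d$, take $V$ from Lemma 6.1, and put $R=V/x^{m+2}$. For $r=m$ and $r=m+1$, the exponents in Theorem B are $m$ and $m+1$. Hence $\mathcal S_m(P_R)$ has decidable linear systems, while $\mathcal S_{m+1}(P_R)$ does not. Corollary 3.2 and Theorem A give
$$m\le\operatorname{depth}P_R<\infty.$$
Thus some $\mathcal A^k(P_R)$ has depth exactly $d$. It remains to obtain a ring.

For an object $Z$, write $\langle Z\rangle\simeq P_{\operatorname{End}Z}$ for the full subcategory of its finite powers. The flag
$$U=(R;x^{m+1},\dots,x)\in\mathcal S_{m+1}(P_R)$$
comes from the rank-one chain of Section 5, so $\operatorname{End}U=V/x^{m+1}$. Section 4 reduces the undecidable linear systems in $\langle U\rangle$ to lifting problems between objects of the form (4.1). Put
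$$Z_\ell=\bigoplus_{i=0}^5H_i\Phi U,$$
regarded as an object of a suitable $\mathcal A^\ell(P_R)$. The objects in these lifting problems are cokernels of maps between direct summands of powers of $Z_\ell$, so they lie in $\mathcal A(\langle Z_\ell\rangle)$. Hence $\operatorname{depth}\langle Z_\ell\rangle\le1$.

Define $Z_k\in\mathcal A^k(P_R)$ by descending induction: if $Z_k=[A\to B]$, put $Z_{k-1}=A\oplus B$. Then $\langle Z_k\rangle$ embeds in $\mathcal A(\langle Z_{k-1}\rangle)$. The numbers $d_k=\operatorname{depth}\langle Z_k\rangle$ therefore satisfy
$$d_0\ge m\ge d,\qquad d_k\ge d_{k-1}-1,\qquad d_\ell\le1.$$
For the least $k$ with $d_k\le d$, we have $d_k=d$.

We finish by showing that $\operatorname{End}Z_k$ is computable and Artinian. The flag $U$ is defined over $R_0=\mathbb Q[x]/x^{m+2}$, and our constructions are natural in the base category. So $Z_k$ comes from an object of $\mathcal A^k(P_{R_0})$, whose endomorphism ring $\Gamma$ is finite-dimensional over $\mathbb Q$.

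The ring $V$ is torsion-free, hence flat, over its central subring $\mathbb Q[x]$. Morphism groups in a Freyd category are formed from those of the preceding category by kernels and cokernels. By induction they commute with this flat base change, so
$$\operatorname{End}Z_k\cong\Gamma\otimes_{\mathbb Q[x]}V.$$
As a $V$-bimodule, this is a finite direct sum of modules $V/x^j$. The ring is therefore Artinian on both sides, and its syzygies and one-sided systems are computed by diagonalization over $V$. ∎
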